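\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathsf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf
Symmetries and conservation laws of a submodel of\\
dispersionless Nyzhnyk equation via its characteristics\par}

\vspace{7mm}\par\noindent\hspace*{5mm}\parbox{150mm}{\small
Vinnichenko, Boyko and Popovych classified the point and generalized symmetries
of the submodel $w_{txx}+w_{xx}w_{xxx}=0$ of the dispersionless Nyzhnyk equation.
We give short proofs of these classifications, based on the two characteristic directions of the submodel.
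Preservation of these directions determines the point-symmetry pseudogroup with no use of the Lie invariance algebra.
Taking ratios of vector fields then shows that this pseudogroup is the stabilizer of the algebra.
In coordinates adapted to the characteristics, the determining equation for generalized symmetries
reduces to an analogue of d'Alembert's formula.
The same coordinates yield all cosymmetries and conservation laws,
including one conservation law that is absent from the earlier list.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The dispersionless Nyzhnyk equation
\begin{gather}\label{eq:dN}
u_{txy}=(u_{xx}u_{xy})_x+(u_{xy}u_{yy})_y
\end{gather}
is a potential form of the dispersionless limit of the integrable system introduced in~\cite{nizh1980}.
Its symmetries were studied by Morozov and Chang~\cite{moro2021}
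and then by Boyko, Popovych and Vinnichenko~\cite{boyk2024,vinn2024},
who found its point-symmetry pseudogroup and classified its Lie reductions.
One family of these reductions is given by the ansatzes
\[
u=w(z_1,z_2)-\frac{\rho_t}{6\rho}y^3,\quad z_1=2\int(1-\rho^{-3})\,\dd t,\quad z_2=\frac y\rho-x,
\]
where the function $\rho=\rho(t)$ differs from~0 and~1.
All of them lead to the same submodel.
The variables of~\eqref{eq:dN} will not be needed again, so we rename $(z_1,z_2)$ as $(t,x)$ and write the submodel as
\begin{gather}\label{eq:main}
L:=w_{txx}+w_{xx}w_{xxx}=Xh=0,\quad\mbox{where}\quad h:=w_{xx},\quad X:=\D_t+h\D_x,
\end{gather}
and $\D_t$, $\D_x$ are the total derivatives.
Thus $h$ solves the inviscid Burgers equation.

The equation~\eqref{eq:main} is the subject of the paper~\cite{vinn2025} by Vinnichenko, Boyko and Popovych.
We regard the classification of its symmetries as the main result of that paper.
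It has two parts.
\begin{itemize}\itemsep=0ex
\item
The point-symmetry pseudogroup is found in \cite[Theorem~2]{vinn2025}
and is characterized as the stabilizer of the Lie invariance algebra in \cite[Remark~8 and Theorem~10]{vinn2025}.
The proof starts from this algebra, obtained by computer, finds its radical and a chain of its megaideals,
and applies the algebraic method of~\cite{hydo2000,malt2024}.
The same method has since been used for other Nyzhnyk models~\cite{vinn2026}.
\item
The generalized symmetries of all orders are found in \cite[Theorem~23]{vinn2025}.
The proof rests on Lemmas~20--22 there, which take several pages of splitting and integrating overdetermined systems.
\end{itemize}
We know of no other proofs of these statements.

Below both parts are proved in full, by hand, and without using any result of~\cite{vinn2025}.
The highest-order part of~$L$ is $\D_x^2Xw$, so the equation has the double characteristic direction~$\D_x$
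and the simple characteristic direction~$X$.
Point symmetries must preserve both, and this determines them.
For generalized symmetries, we choose coordinates in which the variables attached to the two directions separate,
apart from three variables $p^1$, $p^2$, $p^3$ that do not occur in the coefficients of the total derivatives.
A lemma with a five-line proof then does the work of \cite[Lemmas~21 and~22]{vinn2025}.

Several ingredients come from earlier work.
The integrals~$a$ and~$b$ and the invariants~$\varphi_k$ used below are taken from~\cite{vinn2025};
for their counterparts in the theory of the inviscid Burgers equation, see~\cite{baik1991,vane2021}.
The functions~$p^i$ also occur in~\cite{vinn2025}, up to simple summands, as cosymmetries but not as coordinates.
The invariance of characteristics and the hodograph change $(t,x)\mapsto(t,h)$ are classical.
Our coordinates are modelled on the theory of Darboux integrable equations~\cite{zhib2001},
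in particular on the superposition formula of Anderson, Fels and Vassiliou~\cite{ande2009} with an abelian Vessiot group,
although no theorem of that theory is needed.
Coordinates adapted to a characteristic were used for the Hunter--Saxton equation in~\cite{tian2015}.

Section~\ref{sec:MIA} recalls the Lie invariance algebra of~\eqref{eq:main}.
The point and contact symmetries are computed in Section~\ref{sec:Point},
and their algebraic characterization is proved in Section~\ref{sec:Def}.
Section~\ref{sec:Local} deals with integrals, generalized symmetries, cosymmetries and conservation laws.
For the first three kinds of objects we recover the lists of~\cite{vinn2025}.
Its list of conservation laws turns out to lack one element, see Remark~\ref{rem:Missing}.
We do not revisit the Lie-remarkability of~\eqref{eq:main}, whose proof in~\cite{vinn2025} is already short,
or the exact solutions constructed there.
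All functions are smooth, and all considerations are local.

\section{Maximal Lie invariance algebra}\label{sec:MIA}

The maximal Lie invariance algebra~$\mathfrak a$ of~\eqref{eq:main}, first computed in~\cite{vinn2024},
consists of the vector fields $\tau\p_t+\xi\p_x+\eta\p_w$ with
\begin{gather}\label{eq:MIA}
\begin{split}
&\tau=k_1+k_2t+k_3t^2,\quad \xi=(k_3t+k_4)x+k_5+k_6t,\\
&\eta=(k_3t-k_2+3k_4)w+\tfrac16k_3x^3+\tfrac12k_6x^2+\alpha(t)x+\sigma(t),
\end{split}
\end{gather}
where $k_1$, \dots, $k_6$ are constants and the functions~$\alpha$ and~$\sigma$ are arbitrary.
The proof of Theorem~\ref{thm:Point} below does not use~\eqref{eq:MIA}.
On the contrary, \eqref{eq:MIA} follows from that theorem by differentiating~\eqref{eq:G} at the identity.

We will need three evident properties of the elements of~$\mathfrak a$.
\begin{itemize}\itemsep=0ex
\item[(A1)] The component~$\tau$ depends only on~$t$, and~$\xi$ depends only on~$(t,x)$.
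\item[(A2)] If $\tau=0$, then $\xi$ is an affine function of~$(t,x)$.
\item[(A3)] If $\tau=\xi=0$, then $\eta=\alpha(t)x+\sigma(t)$.
\end{itemize}

\section{Point symmetry pseudogroup}\label{sec:Point}

\begin{theorem}\label{thm:Point}
A point transformation belongs to the point-symmetry pseudogroup~$G$ of~\eqref{eq:main} exactly when it has the form
\begin{gather}\label{eq:G}
\begin{split}
&\tilde t=\frac{c_1t+c_2}\delta,\quad \tilde x=\frac{x+c_5t+c_6}\delta,\\
&\tilde w=\frac w{\Delta\delta}-\frac{c_3x^3}{6\Delta\delta^2}-\frac{(c_3c_6-c_4c_5)x^2}{2\Delta\delta^2}+W^1(t)x+W^0(t).
\end{split}
\end{gather}
Here $\delta:=c_3t+c_4$, the constants $c_1$, \dots, $c_6$ satisfy $\Delta:=c_1c_4-c_2c_3\ne0$,
and the functions~$W^0$ and~$W^1$ are arbitrary.
Every contact symmetry of~\eqref{eq:main} is a prolonged point symmetry.
\end{theorem}

\begin{proof}
Consider first a point transformation whose components~$\tilde t$ and~$\tilde x$ are as in~\eqref{eq:G}.
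Then $\D_{\tilde x}=\delta\D_x$ and $\tilde h=\delta^2\D_x^2\tilde w$.
Hence $\tilde w$ is as in~\eqref{eq:G} if and only if
\begin{gather}\label{eq:Slope}
\tilde h=\frac{X\tilde x}{X\tilde t}=\frac{\delta h-c_3x-c_3c_6+c_4c_5}\Delta.
\end{gather}
In this case $X=(X\tilde t)\tilde X$ and $X\tilde h=\delta L/\Delta$, so the transformation is a symmetry.

Conversely, let $(\tilde t,\tilde x,\tilde w)=(T,\Xi,W)$ be a point or contact symmetry.
The pairs $(\D_t,\D_x)$ and $(\D_{\tilde t},\D_{\tilde x})$ are related by an invertible matrix.
Up to a nonzero factor and terms of lower order,
the third derivatives of~$w$ transform by the third symmetric power of this matrix.
Therefore the symbol of~\eqref{eq:main}, which is the symmetric product $\D_x\cdot\D_x\cdot X$,
is proportional to $\D_{\tilde x}\cdot\D_{\tilde x}\cdot\tilde X$.
Comparing the double factors and the simple factors, we get $\D_x\parallel\D_{\tilde x}$ and $X\parallel\tilde X$, that is,
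\[
\D_xT=0,\quad X\Xi=\tilde h\,XT.
\]
The first equation gives $T=T(t)$, and then $T_t\ne0$.
By the second one, the transformed equation $\tilde X\tilde h=0$ reads $X(X\Xi/T_t)=0$.
This must hold whenever $Xh=0$.
The coefficients of $w_{ttt}$, $w_{ttx}$ and~$w_{tt}$ give in turn $\Xi_{w_t}=0$, $\Xi_{w_x}=0$ and $\Xi_w=0$.
The contact condition now implies $W_{w_t}=W_{w_x}=0$, so we have a point transformation.

What remains is the equation $(\p_t+h\p_x)\big((\Xi_t+h\Xi_x)/T_t\big)=0$.
Splitting it with respect to~$h$ yields $\Xi=\mu(t)x+\nu(t)$, where $\mu\ne0$ and
\[
(\mu^2/T_t)_t=(\mu_t/T_t)_t=(\nu_t/T_t)_t=0.
\]
Thus $\mu_t/\mu^2$ is constant, and we can write $\mu=1/\delta$ and $T_t=\Delta/\delta^2$, while $\nu$ is affine in~$T$.
So $T$ and~$\Xi$ are as in~\eqref{eq:G}.
Since $\tilde h=X\Xi/XT$, the criterion~\eqref{eq:Slope} shows that $W$ is as in~\eqref{eq:G} too.
\end{proof}

\section{Defining properties of Lie symmetries}\label{sec:Def}

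As in~\cite{vinn2025}, let $\mathfrak h$ be the subalgebra of~$\mathfrak a$ spanned by the two triples
\begin{gather}\label{eq:Triples}
\p_w,\ \ t\p_w,\ \ x\p_w
\qquad\mbox{and}\qquad
\p_x,\ \ t\p_x+\tfrac12x^2\p_w,\ \ x\p_x+3w\p_w.
\end{gather}

\begin{theorem}\label{thm:Stabilizer}
For a local diffeomorphism~$\Phi$ of the space with the coordinates $(t,x,w)$,
the conditions $\Phi\in G$, $\Phi_*\mathfrak a\subseteq\mathfrak a$ and $\Phi_*\mathfrak h\subseteq\mathfrak a$ are equivalent.
\end{theorem}

\begin{proof}
Each condition clearly implies the next one.
Let $\Phi=(T,\Xi,W)$ and $\Phi_*\mathfrak h\subseteq\mathfrak a$.
By~(A1), for every $Q\in\mathfrak h$ the function $QT$ depends only on~$T$, and $Q\Xi$ depends only on $(T,\Xi)$.

Apply this to the first triple in~\eqref{eq:Triples} and take ratios.
If $T_w\ne0$, then both $t$ and~$x$ are functions of~$T$, which is impossible.
If $\Xi_w\ne0$, then $t$ and~$x$ are functions of $(T,\Xi)$.
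Since $t$ and~$x$ are independent, $\Xi$ is then a function of $(t,x)$, a contradiction.
So $T_w=\Xi_w=0$.

On functions of $(t,x)$, the second triple acts as $\p_x$, $t\p_x$, $x\p_x$.
The same ratios give $T_x=0$, and hence $\Xi_x\ne0$.
By~(A2), the functions $\Xi_x$, $t\Xi_x$ and $x\Xi_x$ are affine in $(T,\Xi)$.
Taking ratios once more, we see that the map $(T,\Xi)\mapsto(t,x)$ is projective.
Its inverse is a projective map with $T_x=0$, so $T$ and~$\Xi$ are as in~\eqref{eq:G}.
After composing~$\Phi$ with an element of~$G$, we may assume that $T=t$ and $\Xi=x$.

Now (A3) applies to $\Phi_*Q-Q$ for each~$Q$ in the second triple.
Modulo functions of the form $\alpha(t)x+\sigma(t)$, it gives
\[
W_x\equiv0,\quad tW_x+\tfrac12x^2W_w\equiv\tfrac12x^2,\quad xW_x+3wW_w\equiv3W.
\]
The first two relations imply $W\equiv w+\kappa(t)x^2$, and the third implies $\kappa=0$.
Hence $\Phi\in G$.
\end{proof}

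\section{Local symmetry-like objects}\label{sec:Local}

We use the standard notions from~\cite{olve1993}.
In this section $\dd$ is the horizontal differential, $\dd f=(\D_tf)\,\dd t+(\D_xf)\,\dd x$.
The indices~$i$ and~$j$ run through $\{1,2,3\}$, the index~$k$ runs through the nonnegative integers,
and repeated indices are summed.
On the domain $h_x\ne0$, put
\begin{gather*}
Y:=h_x^{-1}\D_x,\quad \varphi:=x-th,\quad a:=w_{tx}+\tfrac12h^2,\quad b:=w_{tt}-\tfrac13h^3-x\D_ta,\\
\varphi_k:=Y^k\varphi,\quad a_k:=\D_t^ka,\quad b_k:=\D_t^kb,\quad J:=Yx=1/h_x=t+\varphi_1,\\[.5ex]
p^1:=w_x-\tfrac12th^2,\quad
p^2:=w_t-xa+\tfrac16th^3,\quad
p^3:=w-xw_x-tp^2+\tfrac13t^2h^3+\tfrac12th^2\varphi.
\end{gather*}
In the notation of~\cite{vinn2025},
$\zeta^{1k}=a_k$, $\zeta^{2k}=b_k$, $\theta^k=(-1)^k\varphi_k$ and $w_{1,2}=-h/J$.

Differentiation gives the identities
\begin{gather}\label{eq:Dab}
\D_xa=L,\quad \D_xb=-(h+x\D_t)L,\quad \dd\varphi=\dd x-h\,\dd t-t\,\dd h,\\
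\dd(w_t-xa)=(b+\tfrac13h^3)\,\dd t-(\tfrac12h^2+xL)\,\dd x,\nonumber\\
\dd(w-xw_x)=(w_t-xa+\tfrac12xh^2)\,\dd t-xh\,\dd x.\nonumber
\end{gather}
From them we obtain
\begin{gather}\label{eq:dp}
\begin{split}
&\dd p^i=n^i\,\dd t+s^i\,\dd\varphi+r^iL\,\dd x,\\
&n:=(a,\,b,\,-tb),\quad s:=(h,\,-\tfrac12h^2,\,-h\varphi),\quad r:=(0,\,-x,\,tx).
\end{split}
\end{gather}

Let $\cL$ be the submanifold of the infinite jet space defined by~\eqref{eq:main} and its differential consequences.
The functions $t$, $x$, $\D_t^kw$, $\D_t^kw_x$ and $\D_x^kh$ are coordinates on~$\cL$.
A triangular change replaces them with the \emph{adapted coordinates}
\[
t,\ a_k,\ b_k;\qquad h,\ \varphi_k;\qquad p^1,\ p^2,\ p^3.
\]
Indeed, $\varphi$ replaces~$x$, $\varphi_k$ replaces $\D_x^kh$ for $k\geqslant1$,
$a_k$ and~$b_k$ replace $\D_t^kw_{tx}$ and $\D_t^kw_{tt}$,
and $p^1$, $p^2$, $p^3$ replace $w_x$, $w_t$, $w$.
From now on, the symbols~$\p$ refer to the adapted coordinates.
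Functions on~$\cL$ depend on finitely many of these coordinates and are defined on a product of intervals.
The restriction $h_x\ne0$ loses nothing in comparison with~\cite{vinn2025}, whose coordinates require $hh_x\ne0$.

On~$\cL$ we have $Xt=Yh=1$ and $Xh=Yt=0$.
So $X$ and~$Y$ are the total derivatives with respect to the new independent variables~$t$ and~$h$, and they commute.
By~\eqref{eq:Dab} and~\eqref{eq:dp},
\begin{gather}\label{eq:XY}
\begin{split}
&X=\p_t+a_{k+1}\p_{a_k}+b_{k+1}\p_{b_k}+n^i\p_{p^i},\\
&Y=\p_h+\varphi_{k+1}\p_{\varphi_k}+m^i\p_{p^i},\quad m^i:=\varphi_1s^i.
\end{split}
\end{gather}
Let $\cA$ be the algebra of functions of $(t,a_k,b_k)$, and let $\cB$ be the algebra of functions of $(h,\varphi_k)$.
The point of~\eqref{eq:XY} is that \emph{all coefficients of~$X$ lie in~$\cA$ and all coefficients of~$Y$ lie in~$\cB$}.
Consequently, $\p_t$, $\p_{a_k}$ and~$\p_{b_k}$ commute with~$Y$,
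while $\p_h$ and~$\p_{\varphi_k}$ commute with~$X$, and each $\p_{p^i}$ commutes with both.

\subsection{Integrals}

\begin{theorem}\label{thm:Integrals}
On~$\cL$, $\ker\D_x=\ker Y=\cA$ and $\ker X=\cB$.
\end{theorem}

\begin{proof}
It is clear that $Y\cA=X\cB=\{0\}$.
Let $Yf=0$.
If $f$ involved some~$\varphi_k$ with $k\geqslant1$, then for the largest such~$k$
the coefficient of~$\varphi_{k+1}$ in~$Yf$ would be $\p_{\varphi_k}f\ne0$.
So it involves none, and
\[
\p_hf+\varphi_1\big(\p_\varphi f+h\,\p_{p^1}f-\tfrac12h^2\p_{p^2}f-h\varphi\,\p_{p^3}f\big)=0.
\]
Splitting successively with respect to~$\varphi_1$, $h$ and~$\varphi$ gives $f\in\cA$.

If $Xf=0$, then in the same way $f$ involves no~$a_k$ or~$b_k$, and
$\p_tf+a\,\p_{p^1}f+b(\p_{p^2}f-t\,\p_{p^3}f)=0$.
Splitting with respect to~$a$, $b$ and then~$t$ gives $f\in\cB$.
\end{proof}

\subsection{Auxiliary result}

The following lemma is the analogue of d'Alembert's formula. Put
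\[
\cS:=\cA+\cB+\langle p^1,p^2,p^3\rangle,
\]
where the span is taken over the real numbers.

\begin{lemma}\label{lem:Key}
The conditions $XYf=0$, $Xf\in\cA$, $Yf\in\cB$ and $f\in\cS$ are equivalent.
\end{lemma}

\begin{proof}
The first three conditions are equivalent by Theorem~\ref{thm:Integrals}, and they follow from the fourth by~\eqref{eq:XY}.
Suppose that they hold.
Then $\p_{p^i}f$ is annihilated by both~$X$ and~$Y$, so it lies in $\cA\cap\cB=\mathbb R$.
Subtracting a linear combination of the~$p^i$, we make $f$ independent of them.
If $z$ is any of $t$, $a_k$, $b_k$, then $Y\p_zf=\p_zYf=0$, so $\p_zf\in\cA$.
Hence all mixed derivatives of~$f$ between the variables of~$\cA$ and those of~$\cB$ vanish, and $f\in\cA+\cB$.
\end{proof}

\subsection{Generalized symmetries}

The linearization of $L=\D_x(w_{tx}+\frac12h^2)$ is $\D_xX\D_x$.
Up to equivalence, generalized symmetries of~\eqref{eq:main} are therefore identified with their characteristics,
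which are the functions~$f$ on~$\cL$ with $YX\D_xf=0$.
The next statement is \cite[Theorem~23]{vinn2025} in our notation.
As there, the formulas require $\varphi_2\ne0$.

\begin{theorem}\label{thm:GenSyms}
The space of characteristics of generalized symmetries of~\eqref{eq:main} is spanned by the families
\begin{gather}\label{eq:Families}
\beta,\quad x\alpha,\quad \varrho-J\,\frac{Y\varrho}{\varphi_2},\qquad \alpha,\beta\in\cA,\quad \varrho\in\cB,
\end{gather}
together with the nine functions
\begin{gather*}
f_1=w_t,\quad f_2=tw_t+w,\quad f_3=t^2w_t+txw_x-tw-\tfrac16x^3,\\
f_4=w_x,\quad f_5=2tw_x-x^2,\quad f_6=xw_x-3w,\\
f_7=tw_t+\tfrac16t^2h^3-J\frac{h^2\varphi_1^2}{2\varphi_2},\quad
f_8=xw_t-x^2a+\tfrac16t^2h^4-J\frac{2h^3\varphi_1^2}{3\varphi_2},\\
f_9=xw-x^2w_x-txw_t+tx^2a+\tfrac23t^2h^3\varphi+\tfrac16t^3h^4-J\frac{2h^2\varphi\varphi_1^2}{\varphi_2}.
\end{gather*}
\end{theorem}

\begin{proof}
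\emph{The form of a symmetry.}
Let $f$ be the characteristic of a symmetry, and put $g:=\D_xf$ and $v:=f-xg$.
By Lemma~\ref{lem:Key}, $g\in\cS$ and $\psi:=Yg\in\cB$.
Since $Yf=Jg$ and $Yx=J$, we have $Yv=-x\psi=-(th+\varphi)\psi$.
As $\p_t$ commutes with~$Y$,
\[
Y\p_tv=-h\psi\in\cB,\quad Y(v-t\p_tv)=-\varphi\psi\in\cB.
\]
By Lemma~\ref{lem:Key} again, $f=(v-t\p_tv)+t\p_tv+xg\in\cS+t\cS+x\cS$.
Using $x=th+\varphi$ and $t=J-\varphi_1$ in the terms that come from~$\cB$, we obtain
\begin{gather}\label{eq:NormalForm}
f=\beta+x\alpha+\ell_ip^i+\varrho+J\chi,
\end{gather}
where $\alpha,\beta\in\cA$, $\varrho,\chi\in\cB$, and the $\ell_i$ are affine functions of $(t,x)$ with constant coefficients.

\emph{Which functions~\eqref{eq:NormalForm} are symmetries.}
Write $\ell_i=\ell_i^*+J\,X\ell_i$, where $\ell_i^*:=\ell_i(-\varphi_1,\varphi-h\varphi_1)$.
Both $\ell_i^*$ and $X\ell_i$ lie in~$\cB$.
Applying $\D_x=J^{-1}Y$ to~\eqref{eq:NormalForm} gives
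\[
\D_xf=\big(\alpha+(\D_x\ell_i)p^i+m^iX\ell_i+Y\chi\big)+\frac NJ,\quad
N:=\varphi_2\chi+Y\varrho+m^i\ell_i^*\in\cB.
\]
The expression in parentheses lies in~$\cS$.
So $f$ is the characteristic of a symmetry if and only if $YX(N/J)=0$, that is, $J\,YN=2\varphi_2N$.
Splitting with respect to~$t$ shows that this condition is simply
\begin{gather}\label{eq:N}
N=0.
\end{gather}
It determines~$\chi$ and leaves all the other parameters free.
For $\ell_1=\ell_2=\ell_3=0$ we get exactly the span of~\eqref{eq:Families}.

\emph{The nine functions.}
It remains to check that $f_1$, \dots, $f_9$ are characteristics of symmetries whose triples
$\ell=(\p_{p^1}f,\p_{p^2}f,\p_{p^3}f)$ form a basis of the nine-dimensional space of all triples of affine functions.
The functions $f_1$, \dots, $f_6$ are characteristics of Lie symmetries~\eqref{eq:MIA}.
Modulo terms free of the~$p^i$, we have $w_x\equiv p^1$, $w_t\equiv p^2$ and $w\equiv xp^1+tp^2+p^3$.
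So their triples are
\[
(0,1,0),\quad (x,2t,1),\quad (0,0,-t),\quad (1,0,0),\quad (2t,0,0),\quad (-2x,-3t,-3).
\]
The other three functions have the form~\eqref{eq:NormalForm} with $\beta=0$ and the following data:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
&\alpha&\ell&\varrho&\chi&m^i\ell_i^*\\\hline
f_7&ta&(0,t,0)&0&-\frac12h^2\varphi_1^2/\varphi_2&\frac12h^2\varphi_1^2\\
f_8&0&(0,x,0)&\frac16h^3\varphi\varphi_1&-\frac16h^3\varphi-\frac23h^3\varphi_1^2/\varphi_2&-\frac12h^2\varphi_1(\varphi-h\varphi_1)\\
f_9&0&(0,0,x)&\frac12h^2\varphi^2\varphi_1&-\frac12h^2\varphi^2-2h^2\varphi\varphi_1^2/\varphi_2&-h\varphi\varphi_1(\varphi-h\varphi_1)
\end{array}
\]
Each row satisfies~\eqref{eq:N}, and the nine triples are linearly independent.
\end{proof}

\begin{remark}
The description~\eqref{eq:NormalForm}--\eqref{eq:N} involves no division by~$\varphi_2$,
so it also holds near points where $\varphi_2=0$.
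\end{remark}

\subsection{Cosymmetries}

The formal adjoint of $\D_xX\D_x$ is $-\D_x^2X$.
By Theorem~\ref{thm:Integrals}, a function~$f$ on~$\cL$ is thus a cosymmetry exactly when $Xf\in\cA+x\cA$.

\begin{theorem}\label{thm:Cosyms}
The space of cosymmetries of~\eqref{eq:main} is spanned by the families
$\varrho$, $\alpha$ and $h\gamma-xX\gamma$ with $\varrho\in\cB$ and $\alpha,\gamma\in\cA$,
together with the nine functions
\[
p^i,\quad hp^i-xn^i,\quad \varphi p^i+txn^i,\qquad i=1,2,3.
\]
\end{theorem}

\begin{proof}
The operator~$X$ maps the listed functions to
$0$, $X\alpha$, $-xX^2\gamma$, $n^i$, $-xXn^i$ and $x\big(n^i+X(tn^i)\big)$, so they are cosymmetries.

Conversely, let $Xf=\kappa+x\kappa'=\kappa+ht\kappa'+\varphi\kappa'$ with $\kappa,\kappa'\in\cA$.
Since $\p_h$ and~$\p_\varphi$ commute with~$X$, the functions
$\p_hf$, $\p_\varphi f$ and $f-h\p_hf-\varphi\p_\varphi f$ are mapped by~$X$ into~$\cA$.
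Lemma~\ref{lem:Key} gives $f\in\cS+h\cS+\varphi\cS$.
Subtracting listed cosymmetries, we first reach $f\in\cA+h\cA+x\cA$ and then $f=x\alpha$ with $\alpha\in\cA$.
Now $0=\D_x^2Xf=\alpha h_{xx}$, so $\alpha=0$.
\end{proof}

This is \cite[Theorem~24]{vinn2025}. In their order, the nine individual cosymmetries listed there equal
\begin{gather*}
p^1,\quad hp^1-xn^1,\quad \varphi p^1+txn^1,\quad -p^3-\tfrac14h\varphi^2,\quad p^2,\quad
-(\varphi p^3+txn^3)-\tfrac14h\varphi^3,\\
-(hp^3-xn^3)-\tfrac14h^2\varphi^2,\quad
(\varphi p^2+txn^2)-(hp^3-xn^3)-\tfrac16h^2\varphi^2,\quad hp^2-xn^2.
\end{gather*}

\subsection{Conservation laws}

We identify a current $(F^1,F^2)$ with the form $F^1\dd x-F^2\dd t$ and write its restriction to~$\cL$ as $A\,\dd t+B\,\dd h$.
The current is conserved if $XB=YA$, and it is trivial if this restriction equals $\dd H$ for some function~$H$.
For a constant skew-symmetric matrix $c=(c_{ij})$, put
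\[
\omega_c:=c_{ij}p^i(m^j\,\dd h-n^j\,\dd t).
\]
This current is conserved, since $c_{ij}n^im^j=-c_{ij}m^in^j$.
So are the currents $\alpha\,\dd t$ and $\varrho\,\dd h$ with $\alpha\in\cA$ and $\varrho\in\cB$.

\begin{theorem}\label{thm:CLs}
Every conservation law of~\eqref{eq:main} contains a current
\begin{gather}\label{eq:CC}
\alpha\,\dd t+\varrho\,\dd h+\omega_c,\qquad \alpha\in\cA,\quad \varrho\in\cB.
\end{gather}
Such a current is trivial if and only if $c=0$ and $(\alpha,\varrho)=(XH,YH)$ for some $H\in\cS$.
\end{theorem}

\begin{proof}
Let $XB=YA$, and let $\mathcal I$ be the image of~$Y$.
This space contains $XB$ and is stable under~$X$ and under multiplication by elements of~$\cA$.
If a vector field~$Z$ commutes with~$Y$ and $ZB\in\mathcal I$, then $[Z,X]B=Z(XB)-X(ZB)\in\mathcal I$.
By~\eqref{eq:XY}, repeated commutation with~$X$ acts as follows:
\begin{gather*}
\p_{a_k}\mapsto\p_{a_{k-1}}\mapsto\dots\mapsto\p_{a_0}\mapsto\p_{p^1},\\
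\p_{b_k}\mapsto\p_{b_{k-1}}\mapsto\dots\mapsto\p_{b_0}\mapsto\p_{p^2}-t\p_{p^3}\mapsto\p_{p^3}.
\end{gather*}
All these vector fields commute with~$Y$, and $\p_{a_k}B=\p_{b_k}B=0$ for large~$k$.
Hence the derivatives of~$B$ with respect to all $a_k$, $b_k$ and~$p^i$ lie in~$\mathcal I$.
Since $XB\in\mathcal I$, so does $\p_tB$.

The operator~$Y$ commutes with fixing the variables $z=(t,a_k,b_k)$ and with integrating over them.
Integration along a segment from a fixed value~$z^0$ therefore gives $B-B|_{z=z^0}\in\mathcal I$.
After subtracting a trivial current, we may assume that $B$ is independent of~$z$,
and that $\p_{p^i}B=YH_i$ with the $H_i$ independent of~$z$.
The functions $\p_{p^j}H_i-\p_{p^i}H_j$ are annihilated by~$Y$ and are independent of~$z$,
so they are constants, say~$2c_{ij}$.
By the Poincar\'e lemma, $H_i=\p_{p^i}H+c_{ij}p^j$ for a function~$H$ independent of~$z$.
Thus $\p_{p^i}(B-YH)=c_{ij}m^j$, and
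\begin{gather}\label{eq:B}
B=YH+c_{ij}p^im^j+\varrho,\quad \varrho\in\cB.
\end{gather}
Subtracting $\dd H+\omega_c+\varrho\,\dd h$ leaves a conserved current with $B=0$, for which $A\in\cA$.

Suppose now that~\eqref{eq:CC} equals $\dd H$.
Then $YH=\varrho+c_{ij}p^im^j$, whence $\p_{p^i}H-c_{ij}p^j\in\ker Y=\cA$.
So $c_{ij}=\p_{p^j}\p_{p^i}H$ is symmetric, and $c=0$.
Then $YH\in\cB$, and $H\in\cS$ by Lemma~\ref{lem:Key}.
The converse is clear.
\end{proof}

We finally compute the characteristics of these conservation laws, using the Euler operators
$\E_a:=(-\D_t)^k\p_{a_k}$ and $\E_b:=(-\D_t)^k\p_{b_k}$ on~$\cA$ and $\E_\varphi:=(-Y)^k\p_{\varphi_k}$ on~$\cB$.

\begin{theorem}\label{thm:Chars}
Modulo functions vanishing on~$\cL$, the space of conservation-law characteristics of~\eqref{eq:main} is spanned by the families
$\E_\varphi\varrho$ and $\E_a\alpha-(h-x\D_t)\E_b\alpha$ with $\varrho\in\cB$ and $\alpha\in\cA$,
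together with the three functions
\[
\lambda_1=hp^1+p^2-xa,\quad \lambda_2=\varphi p^1+p^3+txa,\quad \lambda_3=\varphi p^2-hp^3.
\]
\end{theorem}

\begin{proof}
For a normal, totally nondegenerate equation, such as~\eqref{eq:main},
two conserved currents in characteristic form are equivalent
if and only if their characteristics agree on~$\cL$ \cite[Theorem~4.26]{olve1993}.
So it suffices to find a characteristic for each summand of~\eqref{eq:CC}.
We work off~$\cL$, and $\simeq$ denotes equality modulo differentials of forms vanishing on~$\cL$.

By~\eqref{eq:Dab} and integration by parts,
\[
\dd(\alpha\,\dd t)=-(\D_x\alpha)\,\dd t\wedge\dd x\simeq-\big(\E_a\alpha-(h-x\D_t)\E_b\alpha\big)L\,\dd t\wedge\dd x.
\]
The total derivative with respect to~$t$ at fixed~$h$ is $X-LY$.
It commutes with~$Y$ and maps $\varphi$ to~$-JL$. Therefore
\[
\dd(\varrho\,\dd h)=-(\p_{\varphi_k}\varrho)\,Y^k(JL)\,\dd t\wedge\dd h\simeq-(\E_\varphi\varrho)L\,\dd t\wedge\dd x.
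\]
Put $\mu^i:=s^i\dd\varphi$ and $\nu^i:=n^i\dd t+r^iL\,\dd x$, and extend $\omega_c$ off~$\cL$ as $c_{ij}p^i(\mu^j-\nu^j)$.
We have $\dd p^i=\mu^i+\nu^i$ by~\eqref{eq:dp}, and $\dd h\wedge\dd\varphi=L\,\dd t\wedge\dd x$.
Hence $\dd\mu^i=-\dd\nu^i=e^iL\,\dd t\wedge\dd x$ with $e:=\p_hs=(1,-h,-\varphi)$.
The products $\mu^i\wedge\mu^j$ vanish, and the mixed products cancel because $c$ is skew-symmetric. So
\begin{gather*}
\dd\omega_c=2c_{ij}p^i\dd\mu^j-c_{ij}\nu^i\wedge\nu^j=2c_{ij}(p^ie^j+r^in^j)L\,\dd t\wedge\dd x\\
\phantom{\dd\omega_c}=-2(c_{12}\lambda_1+c_{13}\lambda_2+c_{23}\lambda_3)L\,\dd t\wedge\dd x.\qedhere
\end{gather*}
\end{proof}

\begin{remark}\label{rem:Missing}
The list in \cite[Theorem~26]{vinn2025} has only two individual characteristics.
They equal $\lambda_1+\E_\varphi(h^4\varphi_1^2/24)$ and $\lambda_2+\E_\varphi(h^4\varphi_1^3/72)$.
The third one has the polynomial representative
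\[
\Lambda:=\lambda_3-\E_\varphi(h^2\varphi^3/18)=xS-Rh-\tfrac23x^2h^2,\quad\mbox{where}\quad R:=w-xw_x,\quad S:=w_t-xw_{tx}.
\]
That $\Lambda$ is a characteristic can be checked independently of the rest of this paper.
The relations $\D_tR=S$, $\D_xR=-xh$ and $\D_xS=-xh_t$ give
\[
\Lambda L=\D_t\big({-}\tfrac12Rh^2-\tfrac1{18}x^2h^3\big)
+\D_x\big({-}\tfrac12S^2+\tfrac12xSh^2-\tfrac13Rh^3-\tfrac16x^2h^4\big).
\]
The coefficient of~$w$ in~$\Lambda$ is~$-h$,
whereas it is constant in every characteristic listed in \cite[Theorem~26]{vinn2025}.
Likewise, the densities of all currents in \cite[Lemma~25]{vinn2025} are independent of~$p^2$ and~$p^3$.
Applying $\p_{p^2}$ and~$\p_{p^3}$ to~\eqref{eq:B} and arguing as at the end of the proof of Theorem~\ref{thm:CLs},
we see that $c_{23}=0$ for them.
So these two statements, and \cite[Theorem~29]{vinn2025}, must be supplemented with the above conservation law.
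It is lost in the proof of \cite[Lemma~25]{vinn2025} at the step that removes~$w$ from the density.
For the above current, that step brings back a dependence on~$w_t$, which an earlier step was meant to exclude.
\end{remark}

\section{Conclusion}

Both symmetry classifications for the submodel~\eqref{eq:main} follow from its two characteristic directions.
Their preservation forces a point symmetry to act projectively on the $(t,x)$-plane
and to transform $w_{xx}$ as the slope of a line.
In the adapted coordinates, the determining equations for generalized symmetries and cosymmetries
reduce to the single equation $XYf=0$.

The coordinates $p^1$, $p^2$, $p^3$ also account for the objects outside the infinite families.
The nine individual symmetries correspond to the products of the~$p^i$ with $1$, $t$, $x$,
and the nine individual cosymmetries to their products with $1$, $h$, $\varphi$.
The individual conservation laws correspond to skew-symmetric $3\times3$ matrices, so there are three of them.
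The third is a further hidden conservation law of the dispersionless Nyzhnyk equation~\eqref{eq:dN}.
The proofs in Section~\ref{sec:Local} depend mainly on the separated form~\eqref{eq:XY} of the total derivatives,
and it would be natural to try them on other Darboux integrable equations with abelian Vessiot groups.

\end{document}
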